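\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\dist}{dist}

\title{Uniqueness of optimal nonnegative matrix factorizations by stress matrices}
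\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In applications, a nonnegative matrix factorization is found by fitting a product $AB$ to noisy data, and the factors can be interpreted only if the fit determines them. We prove that for almost every data matrix this can be certified from the zero pattern alone. An optimal factorization of rank $r$ is unique up to scalings and permutations as soon as every ordered pair of its $r$ parts is separated by a total of at least $r$ rows of $A$ and columns of $B$. The number $r$ is best possible. The result holds at every noise level, for least squares, the Kullback--Leibler divergence and all other smooth Bregman losses. It follows from an analogue of Connelly's stress matrix theorem in which the stress comes from the Lagrange multipliers of the fit. We deduce that under Gaussian noise the least squares factorization is almost surely unique for all large sample sizes. For every $r\geq3$ we also classify all but a fraction $O(1/n)$ of the boundary components of the set of $n\times n$ matrices of nonnegative rank $r$. Finally we extend the uniqueness theorem to completely positive factorizations.
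\end{abstract}

\section{Introduction}

Nonnegative matrix factorization approximates a data matrix $X\in\R^{m\times n}$ by a product $M=AB$ with $A\in\R_{\geq0}^{m\times r}$ and $B\in\R_{\geq0}^{r\times n}$, chosen to minimize a loss such as $\|X-AB\|^2$. The columns of $A$ are then read as parts of images, as topics or as spectra of materials, and the rows of $B$ as their weights~\cite{LS,Gillis}. Such a reading requires that $M$ has no other nonnegative factorization, apart from those obtained by scaling and permuting the $r$ parts.

Most work on uniqueness treats $M$ as given. Donoho and Stodden~\cite{DS} found a sufficient condition based on separability. Laurberg et al.~\cite{Laurberg} showed that in a unique factorization no two columns of $A$, and no two rows of $B$, have nested supports. Huang, Sidiropoulos and Swami~\cite{HSS} proved uniqueness when both factors are sufficiently scattered. This has become the standard sufficient condition. It requires at least $2r(r-1)$ zeros, depends on the sizes of the nonzero entries and is NP-hard to check; see also~\cite{GL}. Gillis and Rajk\'o~\cite{GR} studied uniqueness of individual parts. For noisy data there are stability results, such as that of Barbarino, Gillis and Saha~\cite{BGS} for minimum volume factorizations, which place the solutions near the true factors when the noise is small. Qi, Comon and Lim~\cite{QCL} studied whether the best nonnegative approximation of a general tensor has a unique decomposition. Their approach rests on identifiability without sign constraints, which matrices do not have. In experiments, different solvers nearly always end at equivalent factors~\cite{Lu}.

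Krone and Kubjas~\cite{KK} brought rigidity theory to the problem. They defined infinitesimal, local and global rigidity of a nonnegative factorization, the last being uniqueness. They constructed a rigidity matrix and showed that infinitesimal rigidity requires $r^2-r+1$ zeros. As the next step they proposed to find an analogue of the stress matrix and to derive sufficient conditions for global rigidity from it.

The goal of this paper is to do so for the factorizations that arise from fitting data. Our main combinatorial result is the following (Theorem~\ref{thm:pattern}). For almost every $X$, an optimal factorization $(A,B)$ of rank $r$ is globally rigid whenever
\begin{equation}\label{eq:main}
\#\{i: A_{ik}\neq0,\ A_{il}=0\}+\#\{j: B_{kj}=0,\ B_{lj}\neq0\}\ \geq\ r\qquad\text{for all }k\neq l.
\end{equation}
The necessary condition of Laurberg et al.\ says that both summands are positive. Thus a quantitative form of their condition is sufficient, whatever the nonzero entries are. For no $r$ can the bound be lowered to $r-1$ (Example~\ref{ex:sharp}). We do not assume that $X$ is close to $AB$ or that it comes from a model.

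In more detail, we build $2r$ stress matrices from the factors and the Lagrange multipliers, and we show that an optimal factorization is globally rigid if all of them have rank $r-1$ (Theorem~\ref{thm:stress} and Corollary~\ref{cor:stress}). This test takes polynomially many arithmetic operations. It succeeds under~\eqref{eq:main}, and also whenever both factors are sufficiently scattered. If $r\geq3$ and each row of $A$ and column of $B$ has at most one zero, then the test characterizes uniqueness, local and global rigidity coincide, and $r^2-r+1$ zeros suffice for both (Theorem~\ref{thm:simple}). For other patterns we prove sufficiency only. As in~\cite{KK}, these statements assume that $AB$ has rank $r$. For independent samples from a distribution with a positive density, all hypotheses eventually hold by themselves (Theorem~\ref{thm:random}).

The starting point of the proof is Connelly's observation that equivalent realizations of a generic framework share their stresses~\cite{Connelly,GHT}. The same idea underlies identifiability criteria for tensors~\cite{CO}. It does not apply directly here, because an optimal factorization need not be generic among those with its zero pattern, and a competing factorization may have a different pattern. We use instead that the pair formed by the fit and the gradient of the loss is generic in a Lagrangian variety. Comparing two factorizations then becomes a problem in symplectic linear algebra. This comparison was suggested by the row deletion argument of Anderson and Rubin in factor analysis~\cite{AR}.

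Uniqueness is closely tied to the boundary of the set of matrices of nonnegative rank $r$. Kubjas, Robeva and Sturmfels~\cite{KRS} listed the boundary components for $r=3$, and Eggermont, Horobe\c{t} and Kubjas~\cite{EHK} found their ideals. For $r\geq4$ further kinds of boundary points appear~\cite{KK}. We give a Laman-type list of components for every $r\geq 3$ and show that their generic boundary points have unique factorizations. For $n\times n$ matrices the list misses only a fraction $O(1/n)$ of all components (Theorem~\ref{thm:boundary}).

The paper is organized as follows. Section~\ref{sec:prelim} recalls the notions of rigidity and introduces stresses. Section~\ref{sec:global} proves the stress matrix theorem. Section~\ref{sec:patterns} treats zero patterns and random data, and Section~\ref{sec:boundary} treats boundaries. In Section~\ref{sec:symmetric} we prove the analogue of~\eqref{eq:main} for completely positive factorizations.

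\section{Preliminaries}\label{sec:prelim}

\subsection{Rigidity of nonnegative factorizations}

Throughout, $2\leq r\leq\min(m,n)$, and $d=(m+n-r)r$ is the dimension of the manifold of $m\times n$ matrices of rank $r$. Orthogonality refers to the bilinear form $\inner{Y,W}=\operatorname{tr}(Y^TW)$, also for complex matrices. The closed set of matrices of nonnegative rank at most $r$ is denoted by $\cM_{\leq r}$.

A \emph{factorization} is a pair $A\in\CC^{m\times r}$, $B\in\CC^{r\times n}$ of matrices of rank $r$. We write $a_i^T$ for the rows of $A$ and $b_j$ for the columns of $B$. The factorizations of $AB$ are the pairs $(AC,C^{-1}B)$ with $C$ invertible. Such a pair is \emph{equivalent} to $(A,B)$ if $C$ is a scaled permutation matrix. When both factorizations are nonnegative, the scalars are positive.

A nonnegative factorization is \emph{globally rigid} if all nonnegative factorizations of $AB$ are equivalent to it, and \emph{locally rigid} if all nearby ones are. An \emph{infinitesimal motion} is a real pair $(\dot A,\dot B)$ that satisfies $\dot AB+A\dot B=0$ and is nonnegative at the zeros of $(A,B)$. The factorization is \emph{infinitesimally rigid} if every such motion is $(AD,-DB)$ with $D$ diagonal.

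The rigidity matrix $Z_{(A,B)}$ has a column $a_ie_l^T$ for each zero $A_{il}=0$ and a column $-e_kb_j^T$ for each zero $B_{kj}=0$. These columns lie in the space $\CC^{r^2-r}$ of matrices with zero diagonal. A \emph{dependence} of $(A,B)$ is a linear relation among them. In other words, it is a pair $(\Lambda,\Gamma)$ of the same shape as $(A,B)$, supported on the zeros of $(A,B)$, with
\begin{equation}\label{eq:dep}
A^T\Lambda=\Gamma B^T.
\end{equation}

\begin{proposition}[{\cite[Propositions 3.3 and 4.2, Corollary 4.7]{KK}}]\label{prop:KK}
A nonnegative factorization is infinitesimally rigid if and only if $Z_{(A,B)}$ has rank $r^2-r$ and some dependence is positive at all zeros. In this case it is locally rigid, and it can be made globally rigid by adding at most $r$ strictly positive rows to $A$ and at most $r$ strictly positive columns to $B$.
\end{proposition}

\begin{lemma}\label{lem:gordan}
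If a nonnegative factorization has no nonzero nonnegative dependence, then it is not locally rigid, and $AB$ has a strictly positive factorization.
\end{lemma}

\begin{proof}
By Gordan's theorem there is a real matrix $D$ such that $(AD,-DB)$ is positive at all zeros of $(A,B)$. This is an open condition, so we can take $D$ not diagonal. Then $(Ae^{\varepsilon D},e^{-\varepsilon D}B)$ is strictly positive and not equivalent to $(A,B)$ for small $\varepsilon>0$.
\end{proof}

\subsection{Generic points and stresses}

For a finite tuple $x$ of complex numbers, let $\td(x)$ be the transcendence degree of $\QQ(x)$ over $\QQ$. It is the dimension of the smallest variety over $\overline\QQ$ containing $x$, and $x$ is called a \emph{generic point} of that variety. We use two standard facts~\cite[Chapter VIII]{Lang}.

First, let $K\subset\CC$ be a finitely generated field containing the entries of $x$. As $\partial$ ranges over the derivations $K\to\CC$, the vectors $\partial x$ form a linear space of dimension $\td(x)$ defined over $\QQ(x)$, namely the tangent space of that variety at $x$. We always take $K$ to contain all the numbers under discussion. Note that $\partial x$ vanishes wherever $x$ does.

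Second, if $y$ lies in an affine space of dimension $s$ defined over $\QQ(x)$, then $\td(x,y)\leq\td(x)+s$. Equality holds for some $y$, which we call \emph{generic} in that space.

\begin{definition}
Let $G\in\CC^{m\times n}$, and put $\Lambda=GB^T$ and $\Gamma=A^TG$. We call $G$ a \emph{stress} of $(A,B)$, with \emph{multipliers} $(\Lambda,\Gamma)$, if $(\Lambda,\Gamma)$ is supported on the zeros of $(A,B)$. The stress is \emph{generic} if $\td(AB,G)\geq mn$.
\end{definition}

Equivalently, a stress is a matrix orthogonal to $\dot AB+A\dot B$ for all $(\dot A,\dot B)$ that vanish at the zeros of $(A,B)$. The same equations describe the fixed points of the EM algorithm in~\cite{KRS}.

\begin{lemma}\label{lem:stresses}
Let $(A,B)$ be a factorization of $M$. Taking multipliers maps the stresses onto the dependences, with kernel $\{G: GM^T=0,\ M^TG=0\}$ of dimension $mn-d$. Every stress is orthogonal to all $\partial M$. Consequently the space of dependences has dimension at most $d-\td(M)$.
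\end{lemma}

\begin{proof}
The map $G\mapsto(GB^T,A^TG)$ on $\CC^{m\times n}$ has the stated kernel, of dimension $(m-r)(n-r)=mn-d$. Its image lies in the solution space of~\eqref{eq:dep}, and both have dimension $d$. This proves the first claim. The second follows from $\partial M=(\partial A)B+A(\partial B)$. Hence the stresses form a space of dimension at most $mn-\td(M)$.
\end{proof}

\subsection{Fits of general data}

Let $\varphi$ be a $C^3$ function with $\varphi''>0$ on an open interval $J$. For $X,M\in J^{m\times n}$ consider the Bregman loss
\[
\ell_X(M)=\sum_{i,j}\big(\varphi(X_{ij})-\varphi(M_{ij})-\varphi'(M_{ij})(X_{ij}-M_{ij})\big).
\]
Least squares is the case $\varphi(t)=t^2/2$ on $\R$. The Kullback--Leibler and Itakura--Saito divergences are the cases $t\log t$ and $-\log t$ on $(0,\infty)$.

A \emph{fit} of $X$ is a local minimizer of $\ell_X$ on $\cM_{\leq r}\cap J^{m\times n}$. In particular, the product of a globally optimal pair $(A,B)$ is a fit. We call $X$ \emph{general} if $\td(M,\nabla\ell_X(M))\geq mn$ for all $M\in J^{m\times n}$. For least squares, every matrix with algebraically independent entries is general.

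\begin{lemma}\label{lem:general}
Almost every $X\in J^{m\times n}$ is general. If $M$ is a fit of rank $r$ of a general matrix $X$, then $G=\nabla\ell_X(M)$ is a generic stress, with nonnegative multipliers, of every nonnegative factorization of $M$.
\end{lemma}

\begin{proof}
The real pairs $(M,G)$ with $\td(M,G)<mn$ lie in countably many real algebraic sets of dimension less than $mn$. If $G=\nabla\ell_X(M)$, then $X_{ij}=M_{ij}-G_{ij}/\varphi''(M_{ij})$. So the matrices that are not general lie in the images of these sets under a $C^1$ map, and they form a null set.

Every nonnegative factorization of a fit is a local minimizer of $\ell_X(AB)$ on the nonnegative orthant. The gradient of this function is $(GB^T,A^TG)$. It is therefore nonnegative, and it vanishes at the positive entries of $(A,B)$.
\end{proof}

\section{Globally rigid factorizations}\label{sec:global}

\subsection{Stress matrices}

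Let $G$ be a stress of $(A,B)$ with multipliers $(\Lambda,\Gamma)$. Put $N=m+n$ and define the $N\times r$ matrices
\[
P=\begin{pmatrix}A\\ \Gamma^T\end{pmatrix},\qquad Q=\begin{pmatrix}\Lambda\\ -B^T\end{pmatrix}.
\]
To each $v\in[N]$ we attach a partition $[r]=I_v\sqcup S_v$. For $v=i\leq m$, let $I_v$ be the support of $a_i$. For $v=m+j$, let $S_v$ be the support of $b_j$. Let $L$ be the space of complex $N\times r$ matrices whose row $v$ is supported in $I_v$ for all $v$. Then $L^\perp$ is defined in the same way by the sets $S_v$, and
\begin{equation}\label{eq:PQ}
P\in L,\qquad Q\in L^\perp,\qquad P^TQ=0.
\end{equation}

\begin{definition}
For $k\in[r]$, let $P_k$ consist of the rows $v$ of $P$ with $k\in S_v$, and let $Q_k$ consist of the rows $v$ of $Q$ with $k\in I_v$. These $2r$ matrices are the \emph{stress matrices} of $G$. The stress has \emph{maximal rank} if all of them have rank $r-1$.
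\end{definition}

The $k$th columns of $P_k$ and $Q_k$ are zero. Hence $G$ has maximal rank if and only if, for all $r\times r$ matrices $D$,
\begin{equation}\label{eq:max}
PD\in L\ \Longrightarrow\ D\in\cD\qquad\text{and}\qquad QD^T\in L^\perp\ \Longrightarrow\ D\in\cD,
\end{equation}
where $\cD$ is the space of diagonal matrices.

Replacing $(A,B)$ by $(A\Delta,\Delta^{-1}B)$ with $\Delta$ diagonal only rescales the columns of $P$ and $Q$. The next lemma is the only place in this section where genericity enters.

\begin{lemma}\label{lem:td}
If $G$ is generic, then after such a rescaling $\td(P,Q)\geq Nr-(r^2-r)$.
\end{lemma}

\begin{proof}
Choose the diagonal entries of $\Delta$ algebraically independent over $\QQ(A,B,G)$. After rescaling, one nonzero entry from each column of $A$ gives $r$ numbers that are algebraically independent over $\QQ(AB,G)$. So $\td(A,B,G)\geq mn+r$. The pair $(P,Q)$ contains $A$ and $B$, and it confines $G$ to an affine space of dimension $mn-d$. Thus $\td(P,Q)\geq d+r=Nr-(r^2-r)$.
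\end{proof}

\subsection{Stresses of maximal rank imply uniqueness}

For a subspace $U$ of a symplectic vector space, $U^\omega$ denotes its complement with respect to the symplectic form. A subspace is Lagrangian if $U^\omega=U$.

\begin{lemma}\label{lem:symplectic}
Let $\cL,\cL'$ be Lagrangian subspaces with sum $\Sigma$, and let $O$ be a subspace with $\cL\cap O^\omega\subseteq\cL'+O$. Then
\[
\dim(\Sigma/\cL)\leq2\dim(O\cap\Sigma)-\dim(O\cap\cL)-\dim(O\cap\cL').
\]
\end{lemma}

\begin{proof}
Call the four dimensions $\delta,e,h,h'$, in the order in which they appear. The natural map $\cL\to(\Sigma+O)/(\cL'+O)$ is onto, and its target has dimension $\delta-e+h'$. By assumption its kernel contains $U=(\cL\cap O^\omega)+(\cL\cap\cL')$. Now
\[
U^\omega=(\cL+O)\cap\Sigma=\cL+(O\cap\Sigma)
\]
has dimension $\dim\cL+e-h$. So $U$ has codimension $e-h$ in $\cL$, and $\delta-e+h'\leq e-h$.
\end{proof}

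\begin{theorem}\label{thm:stress}
Let $G$ be a generic stress of maximal rank of $(A,B)$. Then every factorization of $AB$ that has $G$ as a stress is equivalent to $(A,B)$.
\end{theorem}

\begin{proof}
Rescale as in Lemma~\ref{lem:td}. Give the space of pairs of $N\times r$ matrices the symplectic form
\[
\omega((Y,W),(Y',W'))=\inner{Y,W'}-\inner{W,Y'}.
\]
Then $\cL=L\times L^\perp$ is Lagrangian. Put $z=(P,Q)$ and
\[
z\cdot D=(PD,-QD^T),\qquad O=\{z\cdot D: D\in\CC^{r\times r}\}.
\]
The map $D\mapsto z\cdot D$ is injective because $A$ has rank $r$. By~\eqref{eq:max}, $O\cap\cL=z\cdot\cD$.

\emph{Step 1: the vectors $\partial z$ fill $\cL\cap O^\omega$.} We have
\begin{equation}\label{eq:moment}
\omega(z\cdot D,(Y,W))=\inner{D,P^TW+Y^TQ}.
\end{equation}
Differentiating~\eqref{eq:PQ} therefore gives $\partial z\in\cL\cap O^\omega$. The space $\cL\cap O^\omega=(\cL+O)^\omega$ has dimension $Nr-(r^2-r)$. By Lemma~\ref{lem:td} the vectors $\partial z$ fill it.

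\emph{Step 2: $Q_{vk}\neq0$ whenever $k\in S_v$.} Suppose that $k\in S_v$ and $Q_{vk}=0$. By Step~1, $W_{vk}=0$ for all $(Y,W)\in\cL\cap O^\omega$. So the matrix unit $E_{vk}$ satisfies $(E_{vk},0)\in(\cL\cap O^\omega)^\omega=\cL+O$. Thus some $D$ has $PD\in E_{vk}+L$ and $QD^T\in L^\perp$. The second condition makes $D$ diagonal. The first then gives $E_{vk}\in L$, which is false.

\emph{Step 3: a second factorization gives a second Lagrangian.} Suppose that $G$ is also a stress of $(AC,C^{-1}B)$. For this factorization the matrices in~\eqref{eq:PQ} are $PC$ and $QC^{-T}$. They lie in $L_1$ and $L_1^\perp$, where $L_1$ is defined by the zero pattern of $(AC,C^{-1}B)$. Put $L'=L_1C^{-1}$. Then $L'^\perp=L_1^\perp C^T$, and $\cL'=L'\times L'^\perp$ is Lagrangian. For a derivation $\partial$ and $D=(\partial C)C^{-1}$,
\[
\partial(PC)=(\partial P+PD)C,\qquad \partial(QC^{-T})=(\partial Q-QD^T)C^{-T}.
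\]
Hence $\partial z+z\cdot D\in\cL'$. By Step~1, $\cL\cap O^\omega\subseteq\cL'+O$. Moreover $z\cdot(C\Delta C^{-1})\in\cL'$ for all $\Delta\in\cD$, because $L_1$ and $L_1^\perp$ are stable under scaling columns. In particular $\dim(O\cap\cL')\geq r$.

\emph{Step 4: comparison.} Let $\cE=\{D:z\cdot D\in\cL+\cL'\}$. It contains $\cD$ and $C\cD C^{-1}$. Lemma~\ref{lem:symplectic} gives
\[
\dim\frac{L+L'}{L}+\dim\frac{L^\perp+L'^\perp}{L^\perp}\leq2\dim(\cE/\cD).
\]
By~\eqref{eq:max}, the maps $D\mapsto PD$ and $D\mapsto QD^T$ embed $\cE/\cD$ in the two quotients on the left. So both maps are isomorphisms.

The space $L'$ is spanned by matrices with a single nonzero row. Let $Y\in L'$ be supported in row $v$. By what we have just shown, $Y-PD\in L$ for some $D$. Since $Q\in L^\perp$, the matrix $Q^T(Y-PD)$ has zero diagonal. Since $Q^TP=0$, this says that $Q_{vk}Y_{vk}=0$ for all $k$. By Step~2, $Y\in L$.

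Therefore $L'\subseteq L$, and so $\cE=\cD$. It follows that $C\cD C^{-1}=\cD$, which means that $C$ is a scaled permutation matrix.
\end{proof}

Together with Lemma~\ref{lem:general}, this gives the uniqueness test.

\begin{corollary}\label{cor:stress}
Let $X$ be general and let $(A,B)$ be a nonnegative factorization of a fit of $X$ of rank $r$. If the stress $\nabla\ell_X(AB)$ has maximal rank, then $(A,B)$ is globally rigid.
\end{corollary}

Given the gradient, the test takes $O(mnr+(m+n)r^3)$ arithmetic operations. It can also be run at a stationary point $(A,B)$ that is not known to give a fit. If it succeeds, then by Theorem~\ref{thm:stress} no inequivalent nonnegative factorization of $AB$ is stationary.

\begin{remark}
If $A$ is sufficiently scattered in the sense of~\cite{HSS}, then $\{c:Ac\geq0\}$ lies in the cone $\{c:\sum_kc_k\geq\|c\|\}$. The vector $e_k$ spans an extreme ray of the second cone, hence also of the first. So the rows of $A$ with a zero in position $k$ have rank $r-1$, and these are rows of $P_k$. The same holds for $B^T$ and $Q_k$. Thus every stress has maximal rank when both factors are sufficiently scattered.
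\end{remark}

The rank condition cannot be replaced by infinitesimal rigidity.

\begin{example}
Let $r\geq3$, and let $X$ be an $r\times r$ matrix with algebraically independent entries that are negative on the diagonal and positive elsewhere. Its best least squares fit $M$ is obtained by setting the diagonal to zero. The factorizations $(\mathrm{Id},M)$ and $(M,\mathrm{Id})$ are not equivalent. An infinitesimal motion $(D,-DM)$ of the first has $D_{kl}\geq0$ for $k\neq l$ and $\sum_{l\neq k}D_{kl}M_{lk}\leq0$, so $D$ is diagonal. By symmetry both factorizations are infinitesimally rigid.
\end{example}

\section{Zero patterns of optimal factorizations}\label{sec:patterns}

\subsection{A sharp sufficient condition}

The left side of~\eqref{eq:main} counts the indices $v$ with $(k,l)\in I_v\times S_v$. So~\eqref{eq:main} says that the rectangles $I_v\times S_v$ cover every off-diagonal position at least $r$ times.

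\begin{theorem}\label{thm:pattern}
Let $X$ be general and let $(A,B)$ be a nonnegative factorization of a fit of $X$ of rank $r$. If its zero pattern satisfies~\eqref{eq:main}, then $(A,B)$ is globally rigid.
\end{theorem}

The proof counts pairs $(P,D)$ in two ways, as is done for fibers of moment maps in~\cite{CB}.

\begin{proof}
By Corollary~\ref{cor:stress} it is enough to show that every generic stress has maximal rank. Rescale as in Lemma~\ref{lem:td}. Let $V$ be the space of matrices $D$ with zero diagonal and $PD\in L$, and let $s=\dim V$.

The map $W\mapsto P^TW$ sends $L^\perp$ to the matrices with zero diagonal. Since $\inner{D,P^TW}=\inner{PD,W}$, the orthogonal complement of its image there is $V$. So its kernel, which contains $Q$, has dimension $\dim L^\perp-(r^2-r)+s$. Lemma~\ref{lem:td} now gives
\[
\td(P)+s\geq Nr-\dim L^\perp=\dim L.
\]
Choose $D$ generic in $V$, so that $\td(P,D)=\td(P)+s$. Let $\rho_v$ be the rank of the submatrix $D[I_v,S_v]$. The condition $PD\in L$ imposes $\rho_v$ independent linear equations over $\QQ(D)$ on row $v$ of $P$. Hence
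\begin{equation}\label{eq:count}
\dim L\leq\td(P)+s=\td(P,D)\leq\td(D)+\dim L-\sum_v\rho_v.
\end{equation}

Let $F$ be a set of off-diagonal positions whose entries form a transcendence basis of $\QQ(D)$. The $I_v\times S_v$ matrices of rank at most $\rho_v$ form a variety of dimension $\rho_v(r-\rho_v)$, so
\begin{equation}\label{eq:block}
|F\cap(I_v\times S_v)|\leq(r-1)\rho_v.
\end{equation}
Summing over $v$ and using~\eqref{eq:main} and~\eqref{eq:count}, we obtain
\[
r|F|\leq(r-1)\sum_v\rho_v\leq(r-1)|F|.
\]
Thus $F$ is empty, and $s\leq\td(D)=0$. This is the first implication in~\eqref{eq:max}. The second follows by exchanging $(P,I_v)$ with $(Q,S_v)$, which preserves~\eqref{eq:PQ} and the covering condition.
\end{proof}

Almost every point has a unique nearest point in a given closed set, because the distance function is differentiable almost everywhere. So for almost every $X$, if one global least squares solution has rank $r$ and satisfies~\eqref{eq:main}, then it is the only global solution up to equivalence. We will see in Section~\ref{sec:boundary} that this happens on open sets of positive matrices $X$. The next example shows that the bound in~\eqref{eq:main} is sharp for every $r$.

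\begin{example}\label{ex:sharp}
Put one zero in each column of $A$ and $r-2$ zeros in each row of $B$, using distinct rows of $A$ and distinct columns of $B$. The left side of~\eqref{eq:main} equals $r-1$ for all $k\neq l$. Take the other entries positive and algebraically independent.

The matrix $Z_{(A,B)}$ is square, and each variable occurs in it at most once. Match the zero in column $l$ of $A$ with the position $(l+1,l)$, reading indices modulo $r$. Match the zeros in row $k$ of $B$ with the remaining off-diagonal positions in row $k$. This is a perfect matching, so $Z_{(A,B)}$ is invertible.

By Lemma~\ref{lem:stresses}, the stresses form a space of dimension $mn-d$. Multiplication, restricted to this pattern, is therefore a submersion at $(A,B)$ to the manifold of matrices of rank $r$. So for every $X$ near $AB$, the best approximation of rank $r$ has a nonnegative factorization with this pattern and with invertible rigidity matrix. That factorization is a global least squares solution. By Lemma~\ref{lem:gordan} it is not locally rigid.
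\end{example}

\subsection{When is local rigidity equivalent to global rigidity?}

A zero pattern is \emph{simple} if each row of $A$ and each column of $B$ contains at most one zero. For such patterns the uniqueness problem has a complete answer.

\begin{lemma}\label{lem:simple}
Suppose that $(A,B)$ has a simple pattern. If all columns of $\Lambda$ and all rows of $\Gamma$ are nonzero, then the stress has maximal rank.
\end{lemma}

\begin{proof}
Let $l\neq k$ and choose $i$ with $\Lambda_{il}\neq0$. Then $A_{il}$ is the only zero in row $i$ of $A$. So row $i$ of $\Lambda$ is a nonzero multiple of $e_l^T$, and it is a row of $Q_k$. Thus $Q_k$ has rank $r-1$. The argument for $P_k$ uses $\Gamma$ in the same way.
\end{proof}

\begin{theorem}\label{thm:simple}
Let $r\geq3$, let $X$ be general, and let $(A,B)$ be a nonnegative factorization with a simple pattern of a fit $M$ of $X$ of rank $r$. The following are equivalent.
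\begin{enumerate}
\item[(i)] $(A,B)$ is globally rigid.
\item[(ii)] $(A,B)$ is locally rigid.
\item[(iii)] The multipliers of $G=\nabla\ell_X(M)$ are not all zero.
\item[(iv)] $G$ has maximal rank.
\end{enumerate}
These conditions hold if $A$ and $B$ have at least $r^2-r+1$ zeros in total.
\end{theorem}

\begin{proof}
Corollary~\ref{cor:stress} shows that (iv) implies (i), and (i) clearly implies (ii).

Suppose that (iii) fails. Then $G$ lies in a space of dimension $mn-d$ defined over $\QQ(M)$, so $\td(M)=d$. By Lemma~\ref{lem:stresses} there is no nonzero dependence. Hence there are at most $r^2-r$ zeros, and (ii) fails by Lemma~\ref{lem:gordan}.

Suppose that (iii) holds. The multipliers are nonnegative and the pattern is simple. So for $k\neq l$, the entry $(A^T\Lambda)_{kl}$ is positive exactly when column $l$ of $\Lambda$ is nonzero, and $(\Gamma B^T)_{kl}$ is positive exactly when row $k$ of $\Gamma$ is nonzero. These entries are equal. The graph $K_{r,r}$ minus a perfect matching is connected for $r\geq3$, so all columns of $\Lambda$ and all rows of $\Gamma$ are nonzero. Lemma~\ref{lem:simple} gives (iv).
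\end{proof}

Condition (iii) says that $M$ is not a critical point of the loss on the manifold of all matrices of rank $r$. So a simple optimal factorization is unique precisely when the sign constraints affect the fit to first order.

\subsection{Random data}

The next theorem has no hypothesis on the factorization. It applies to any square integrable random signal observed with independent Gaussian noise of any positive variance.

\begin{theorem}\label{thm:random}
Fix $2\leq r\leq m$. Let $x_1,x_2,\ldots$ be independent samples from a distribution on $\R^m$ with finite second moment and an everywhere positive density, and let $X_n=(x_1,\ldots,x_n)$. Almost surely, for all large $n$, the function $\|X_n-AB\|$ has exactly one minimizer on $\R_{\geq0}^{m\times r}\times\R_{\geq0}^{r\times n}$ up to scalings and permutations.
\end{theorem}

\begin{proof}
On the compact set of nonnegative $m\times r$ matrices with columns of length one, define
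\[
f_n(A)=\frac1n\sum_{j\leq n}\dist(x_j,\cone A)^2,\qquad f(A)=\mathbb E\,\dist(x_1,\cone A)^2,
\]
where $\cone A$ is generated by the columns. We have $\|Ab\|\geq\|b\|$ for $b\geq0$, so the coefficient vector of the projection of $x$ has norm at most $\|x\|$. Hence $\dist(x,\cone A)^2$ is Lipschitz in $A$ with constant $2\|x\|^2$. By the law of large numbers, almost surely $f_n\to f$ uniformly. Also almost surely, every open ball contains infinitely many $x_j$, and each $X_n$ has algebraically independent entries and a unique nearest point $M_n$ in $\cM_{\leq r}$. Fix such an outcome.

Suppose that the conclusion fails for infinitely many $n$, and consider only these. Write $M_n=A_nB_n$ with $A_n,B_n\geq0$ and with the columns of $A_n$ of length one. By Carath\'eodory's theorem we can assume that each column of $B_n$ is supported on linearly independent columns of $A_n$. Pass to a subsequence with $A_n\to A_*$. Then $A_*$ minimizes $f$, and therefore
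\begin{equation}\label{eq:star}
\cone A_*\text{ lies in no cone generated by $r-1$ nonnegative vectors.}
\end{equation}
Indeed, such a cone would miss some $e_i$, and adding $e_i$ to its generators would give a smaller value of $f$ because the density is positive.

Let $c_1,\ldots,c_r$ be the columns of $A_*$. By~\eqref{eq:star}, no $c_k$ is in the cone of the others. So there is $u$ with $u^Tc_k>0$ and $u^Tc_l\leq0$ for $l\neq k$. After subtracting a positive multiple of $(1,\ldots,1)^T$, we have $u^Tc_k=0$ and $u^Tc_l<0$. The inequalities
\[
x^Tc_k>0,\qquad (x-(x^Tc_k)c_k)^Tc_l<0\quad(l\neq k)
\]
hold at $x=c_k+u$, and they persist under small changes of $x$ and of the columns. They imply that $(x^Tc_k)e_k$ is the only optimal nonnegative coefficient vector for $x$. Hence for large $n$ and each $k$, at least $r$ columns of $B_n$ are positive multiples of $e_k$. Thus $B_n$ has rank $r$ and~\eqref{eq:main} holds.

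It remains to see that $A_n$ has rank $r$. Rescale $(A_n,B_n)$ to a pair $(A,B)$ with $b_{j_k}=e_k$ for some indices $j_1,\ldots,j_r$. Write $X=X_n$ and $G=AB-X$, and let $X'$ consist of the other columns of $X$. For the other indices $j$, the vector $b_j$ is determined by the normal equations on its support. So $b_j$ and column $j$ of $G$ have entries in $\QQ(A,X')$. Whenever $A_{ik}\neq0$, optimality gives
\[
0=(GB^T)_{ik}=A_{ik}-X_{ij_k}+\sum_{j\notin\{j_1,\ldots,j_r\}}G_{ij}B_{kj},
\]
and so $X_{ij_k}\in\QQ(A,X')$. These entries of $X$ are algebraically independent over $\QQ(X')$, and there is one for each nonzero entry of $A$. The nonzero entries of $A$ are therefore algebraically independent.

If $A$ has rank less than $r$, then by Hall's theorem some $q$ of its columns are supported in $q-1$ rows. If this happened for infinitely many $n$, it would also hold for $A_*$, against~\eqref{eq:star}. So $M_n$ has rank $r$ for large $n$, and Theorem~\ref{thm:pattern} gives a contradiction.
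\end{proof}

\section{Rigidity and boundary components}\label{sec:boundary}

In this section $r\geq3$. We first determine which simple patterns belong to infinitesimally rigid factorizations, and then show that they account for most of the boundary.

\subsection{Realizing zero patterns}

For a simple pattern, let $x_l$ be the number of zeros in column $l$ of $A$, and let $y_k$ be the number of zeros in row $k$ of $B$. The following count plays the role of Laman's condition. A matching argument of the same kind, without signs, is used for interference alignment in~\cite{RLL}.

\begin{proposition}\label{prop:laman}
A simple pattern is the zero pattern of an infinitesimally rigid factorization if and only if all $x_l$ and $y_k$ are positive and
\begin{equation}\label{eq:laman}
\sum_{k\in\alpha}y_k+\sum_{l\in\beta}x_l>|\alpha||\beta|-|\alpha\cap\beta|\qquad\text{for all nonempty }\alpha,\beta\subseteq[r].
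\end{equation}
In this case, if the nonzero entries are algebraically independent, then $Z_{(A,B)}$ has rank $r^2-r$ and some dependence is nonzero at all zeros.
\end{proposition}

\begin{proof}
Join the off-diagonal position $(k,l)$ to the zeros in column $l$ of $A$ and in row $k$ of $B$. This bipartite graph is the support of $Z_{(A,B)}$, whose nonzero entries are distinct variables up to sign. By Hall's theorem, the generic matrix $Z_{(A,B)}$ has rank $r^2-r$, and keeps it after deleting any one column, if and only if every nonempty set $F$ of positions has more than $|F|$ neighbors. The neighbors of $F$ depend only on the rows $\alpha$ and columns $\beta$ that it meets. So for positive $x_l,y_k$ this condition is~\eqref{eq:laman}. This proves the last claim.

Necessity follows from Proposition~\ref{prop:KK}. Indeed, a dependence that is positive at all zeros makes each column redundant. It also forces all $x_l,y_k$ to be positive, by the last paragraph of the proof of Theorem~\ref{thm:simple}.

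Conversely, let $T$ be the real linear space of pairs $(A,B)$ that vanish on the pattern and for which the corresponding columns $a_ie_l^T$ and $-e_kb_j^T$ sum to zero. Take a generic real pair with the pattern, and multiply its rows $a_i^T$ and columns $b_j$ that contain zeros by the coefficients of a dependence of full support. This gives a point of $T$ at which these columns have rank $r^2-r$.

The space $T$ also contains a point that is positive off the pattern. Fill a row of $A$ that has its zero in position $l$ with $1/x_l$, fill a column of $B$ that has its zero in position $k$ with $1/y_k$, and fill the other rows and columns with ones. Both matrices have rank $r$. A generic point of $T$ near this one is infinitesimally rigid by Proposition~\ref{prop:KK}.
\end{proof}

\begin{proposition}\label{prop:open}
Let $(A,B)$ be infinitesimally and globally rigid. Arbitrarily close to $AB$ there is a nonempty open set of matrices $X$ with the following property. Every nearest point to $X$ in $\cM_{\leq r}$ has a factorization close to $(A,B)$ with the same zero pattern, whose multipliers are positive at all zeros.
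\end{proposition}

\begin{proof}
Let $M=AB$, and let $M'=A'B'$ be close to $M$ with $A',B'\geq0$. By compactness and global rigidity, we can permute and scale so that $(A',B')$ is close to $(A,B)$ and $A'$ has the same column sums as $A$. There is then a constant $c$ with
\[
\|(A'-A,B'-B)\|\leq c\|M'-M\|.
\]
Otherwise a limit of normalized differences would be a nonzero infinitesimal motion in which $\dot A$ has zero column sums, contradicting infinitesimal rigidity.

Choose a real stress $G$ whose multipliers are positive at all zeros. Then
\[
\inner{G,M'-M}=\inner{\Lambda,A'}+\inner{\Gamma,B'}+\inner{G,(A'-A)(B'-B)}\geq-c^2\|G\|\,\|M'-M\|^2.
\]
For $X_0=M-\varepsilon G$ we get
\[
\|X_0-M'\|^2-\|X_0-M\|^2\geq(1-2\varepsilon c^2\|G\|)\|M'-M\|^2.
\]
Every nearest point to $X_0$ lies within $2\varepsilon\|G\|$ of $M$. So for small $\varepsilon>0$, the only nearest point is $M$.

For $X$ close to $X_0$, every nearest point is close to $M$. It therefore has a factorization close to $(A,B)$ with multipliers close to $\varepsilon(\Lambda,\Gamma)$. The positive multipliers keep the zeros in place, and the other entries stay positive.
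\end{proof}

For instance, the simple pattern with $x_l=1$ and $y_k=r-1$ satisfies~\eqref{eq:main}. It satisfies~\eqref{eq:laman} because each position has $r$ neighbors and each zero has $r-1$. After adding positive rows and columns as in Proposition~\ref{prop:KK}, it is the optimal pattern for an open set of positive data matrices.

\subsection{Most boundary components}

Let $\cM_r$ be the set of matrices whose rank and nonnegative rank both equal $r$, and let $\operatorname{bd}\cM_r$ be its boundary in the manifold of real matrices of rank $r$. A \emph{boundary component} is an irreducible component of dimension $d-1$ of the Zariski closure of $\operatorname{bd}\cM_r$ in $\CC^{m\times n}$. The boundary is semialgebraic over $\QQ$ and has dimension at most $d-1$. So the boundary components are exactly the varieties with a generic point $M\in\operatorname{bd}\cM_r$ such that $\td(M)=d-1$.

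Call a pattern $\pi$ \emph{admissible} if it is simple, has $r^2-r+1$ zeros, and satisfies the conditions of Proposition~\ref{prop:laman}. Let $H_\pi$ be the Zariski closure of the set of products $AB$ with pattern $\pi$.

\begin{theorem}\label{thm:boundary}
Let $r\geq3$ and $m,n\geq r^2-r+1$.
\begin{enumerate}
\item[(a)] For every admissible $\pi$, the variety $H_\pi$ is a boundary component. It determines $\pi$ up to permuting the $r$ parts.
\item[(b)] Every generic point of $H_\pi$ that lies in $\operatorname{bd}\cM_r$ has a unique nonnegative factorization up to equivalence.
\item[(c)] There are at most $c_r(m+n)^{r^2-r}$ other boundary components, where $c_r$ depends only on $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M$ have rank $r$ and $\td(M)=d-1$. Choose $G$ generic in the orthogonal complement of the space of all $\partial M$, so that $\td(M,G)=mn$. Call a factorization of $M$ \emph{dependent} if it has a nonzero dependence. By Lemma~\ref{lem:stresses}, the dependences of such a factorization form a line, and its stresses fill that orthogonal complement. Hence $G$ is a generic stress, with nonzero multipliers, of every dependent factorization of $M$.

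If $M\in\operatorname{bd}\cM_r$, then $M$ has no strictly positive factorization, since multiplication is an open map onto the matrices of rank $r$. By Lemma~\ref{lem:gordan}, every nonnegative factorization of $M$ is then dependent, and its dependence can be taken nonnegative.

Let $\pi$ be admissible, and let $(A,B)$ have pattern $\pi$ and algebraically independent nonzero entries. By Proposition~\ref{prop:laman}, its dependences form a line and are supported on all the zeros. Its stresses form the orthogonal complement of the space of all $\partial(AB)$, so $\dim H_\pi=d-1$. Applying automorphisms of $\CC$, we see that every generic point $M$ of $H_\pi$ has such a factorization. The stress $G$ has maximal rank by Lemma~\ref{lem:simple}. By Theorem~\ref{thm:stress}, all dependent factorizations of $M$ are equivalent. This proves (b) and the second claim of (a).

The pattern $\pi$ leaves at least $r$ rows of $A$ and $r$ columns of $B$ without zeros. By Propositions~\ref{prop:laman} and~\ref{prop:KK}, it has an infinitesimally and globally rigid realization. Choose $X$ with algebraically independent entries in the open set of Proposition~\ref{prop:open}. Let $M'=A'B'$ be a nearest point, with pattern $\pi$ and with the columns of $A'$ summing to one. Its multipliers are nonzero, so $M'\in\operatorname{bd}\cM_r$. Its rigidity matrix has rank $r^2-r$, so the stress $M'-X$ lies in a space of dimension $mn-d+1$ defined over $\QQ(A',B')$. Hence $\td(A',B')\geq d-1$. This is the dimension of the space of normalized pairs with pattern $\pi$. So $M'$ is a generic point of $H_\pi$, which proves (a).

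For (c), let $M\in\operatorname{bd}\cM_r$ be a generic point of a boundary component $H$, and let $G$ be as above. Take a nonnegative factorization of $M$, and let $\sigma$ be the support of its dependence. The factorization has at most $r^2-r+1$ zeros, because its dependences form a line. Suppose that $\sigma$ meets a total of $r^2-r+1$ rows of $A$ and columns of $B$. Then $\sigma$ is the whole pattern, it is simple, and the factorization is infinitesimally rigid. So $\sigma$ is admissible and $H=H_\sigma$.

Otherwise $\sigma$ meets at most $r^2-r$ rows and columns. There are $O((m+n)^{r^2-r})$ such patterns, and we show that each accounts for at most $2^{r^2}$ components. Let $Y_\sigma$ be the variety of complex triples $(A,B,G)$ such that $A$ and $B$ have rank $r$ and vanish on $\sigma$, while $(GB^T,A^TG)$ is supported on $\sigma$. It is an affine bundle over a variety of quadruples $(A,B,\Lambda,\Gamma)$. The latter is cut out of an open subset of a linear space by the $r^2$ quadrics~\eqref{eq:dep}. By B\'ezout's inequality, $Y_\sigma$ has at most $2^{r^2}$ irreducible components.

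The one-form $\inner{G,\mathrm d(AB)}=\inner{\Lambda,\mathrm dA}+\inner{\Gamma,\mathrm dB}$ vanishes on $Y_\sigma$. So the closure of the image of each component under $(A,B,G)\mapsto(AB,G)$ is isotropic for the standard symplectic form, and it has dimension at most $mn$. Our pair $(M,G)$ lies in one of these closures and has transcendence degree $mn$, so it is a generic point of that closure. Projecting to the first coordinate recovers $H$.
\end{proof}

The components in (a) number
\[
\frac1{r!}\sum_{x,y}\frac{m!}{(m-|x|)!\,x_1!\cdots x_r!}\cdot\frac{n!}{(n-|y|)!\,y_1!\cdots y_r!},
\]
where $|x|=\sum_l x_l$, and the sum is over positive integer vectors with $|x|+|y|=r^2-r+1$ that satisfy~\eqref{eq:laman}. The sum is not empty. The vectors $x=(2,1,\ldots,1)$ and $y=(r-2,\ldots,r-2)$ satisfy~\eqref{eq:laman}, as one sees by treating $|\beta|\leq r-2$, $|\beta|=r-1$ and $|\beta|=r$ separately.

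For fixed $r$ and $m=n$ there are thus $\Theta(n^{r^2-r+1})$ boundary components, and all but a fraction $O(1/n)$ of them have the form $H_\pi$. For $r=3$ the formula gives $m(m-1)(m-2)n(n-1)(n-2)(m+n-6)/4$. This agrees with the number of nontrivial components in~\cite[Theorem 6.1]{KRS}.

\section{Symmetric matrices and completely positive fits}\label{sec:symmetric}

Let $X\in J^{n\times n}$ be symmetric. A \emph{completely positive fit} of $X$ is a local minimizer of $\ell_X$ on the set of matrices $AA^T\in J^{n\times n}$ with $A\in\R_{\geq0}^{n\times r}$. Here~\eqref{eq:main} becomes a condition on Hamming distances.

\begin{theorem}
For almost every symmetric $X$ the following holds. Let $M=AA^T$ be a completely positive fit of $X$ of rank $r$, with $A\in\R_{\geq0}^{n\times r}$. If the supports of any two columns of $A$ differ in at least $r$ positions, then $A$ is the only nonnegative $n\times r$ factor of $M$ up to permuting columns.
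\end{theorem}

\begin{proof}
Let $G=\nabla\ell_X(M)$, which is symmetric. As in Lemma~\ref{lem:general}, we may assume that $\td(M,G)\geq\binom{n+1}2$, and $GA'$ is supported on the zeros of $A'$ for every nonnegative factor $A'$ of $M$. Put $P=A$ and $Q=GA$. Let $I_v$ be the support of row $v$ of $A$, and define $S_v$ and $L$ as before. Then $P\in L$, $Q\in L^\perp$, and $P^TQ$ is symmetric. The pair $(P,Q)$ confines $G$ to an affine space of dimension $\binom{n-r+1}2$, so
\begin{equation}\label{eq:symtd}
\td(P,Q)\geq nr-\binom r2.
\end{equation}

Let $V$ be the space of skew-symmetric $D$ with $PD\in L$, and let $s=\dim V$. The map $W\mapsto P^TW-W^TP$ on $L^\perp$ has rank $\binom r2-s$ and kills $Q$. Hence~\eqref{eq:count} holds for $D$ generic in $V$. Choose a transcendence basis $F$ among the entries of $D$ above the diagonal. As in~\eqref{eq:block}, the partition $I_v\sqcup S_v$ separates at most $(r-1)\rho_v$ pairs in $F$. Each pair is separated at least $r$ times. So $F$ is empty, $s=0$ and $\td(P)=\dim L$. By symmetry, no nonzero skew-symmetric $D$ has $QD^T\in L^\perp$.

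Next fix a row $v$. Let $V_v$ be the space of skew-symmetric $D$ such that row $w$ of $PD$ is supported in $I_w$ for all $w\neq v$. We claim that $V_v=0$. Take $D$ generic in $V_v$, and define $F$ and $\rho_w$ as before. Since $\td(P)=\dim L$, the count in~\eqref{eq:count} gives
\[
\dim V_v+\sum_{w\neq v}\rho_w\leq|F|.
\]
The rows $w\neq v$ separate each pair at least $r-1$ times, so $|F|\leq\sum_{w\neq v}\rho_w$. This proves the claim.

Any other nonnegative factor is $AC$ with $C$ real orthogonal. Define $z$, $\cL$, $L_1$, $L'$ and $\cL'$ as in the proof of Theorem~\ref{thm:stress}, but use only skew-symmetric matrices $D$ in the definitions of $O$ and $\cE$. Then $O\cap\cL=0$, so $\cL\cap O^\omega$ has dimension $nr-\binom r2$. It contains all $\partial z$ by~\eqref{eq:moment}, because $\partial(P^TQ)$ is symmetric. By~\eqref{eq:symtd} these vectors fill it. The matrix $(\partial C)C^{-1}$ is skew-symmetric, so again $\cL\cap O^\omega\subseteq\cL'+O$. Lemma~\ref{lem:symplectic} gives
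\[
\dim\frac{L+L'}{L}+\dim\frac{L^\perp+L'^\perp}{L^\perp}\leq2\dim\cE.
\]
The space $\cE$ embeds in both quotients, so it maps onto both. If $Y\in L'$ is supported in row $v$, then $Y-PD\in L$ for some $D\in\cE$. This $D$ lies in $V_v=0$, so $Y\in L$. Hence $L'\subseteq L$ and $\cE=0$, and the inequality gives $L'=L$.

Thus $LC=L_1$. Since $C$ is orthogonal, it conjugates the coordinate projection onto each $I_v$ to a coordinate projection. The sets $I_v$ separate the points of $[r]$, so these projections and the identity generate the algebra $\cD$. Therefore $C$ normalizes $\cD$. It is a signed permutation matrix, and the signs are positive because $A$ and $AC$ are nonnegative.
\end{proof}

\end{document}
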